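\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
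\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\res}{res}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}
\vspace{0.6cm}
{\LARGE\bf The polylogarithm of an abelian scheme\\[0.2cm]
from a single test form}\\
\vspace{0.8cm}
{\large\bf R\'esum\'e}
\end{center}
\begin{quote}
Nous donnons une preuve courte d'un th\'eor\`eme de Blotti\`ere, conjectur\'e par Levin~: la classe topologique du polylogarithme d'un sch\'ema ab\'elien complexe est celle des courants polylogarithmiques. Le r\'esidu d'un courant ferm\'e se lit sur une seule forme test $\dd\varphi$. Il suffit donc d'\'evaluer sur $\varphi$ l'\'equation diff\'erentielle de Levin.
\end{quote}
\begin{center}{\large\bf Abstract}\end{center}
\begin{quote}
We give a short proof of a theorem of Blotti\`ere, conjectured by Levin: the topological class of the polylogarithm of a complex abelian scheme is the class of the polylogarithmic currents. The residue of a closed current can be read off from one test form $\dd\varphi$. It is therefore enough to evaluate Levin's differential equation on $\varphi$.
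\end{quote}

\section{Introduction}

On $\mathbb{P}^1\setminus\{0,1,\infty\}$, and on a punctured elliptic curve \cite{bl}, the polylogarithm is an extension of variations of mixed Hodge structure, which can be written down by means of its periods.

On an abelian scheme $A/S$ of relative dimension $d$, the construction of Wildeshaus \cite{w} yields an extension class $\Pol$ of degree $2d-1$, defined by its residue along the zero section. Kings \cite{k} showed that it comes from $K$-theory. To compute with this class one needs a cocycle. Levin \cite{l} proposed one, built from Fourier series of currents, and proved that it solves the equation
\[
\nabla f(h)=(2\pi i)^d\,\delta_S\,h .
\]
Here $h$ is a local section of the first homology of the fibres and $\delta_S$ is integration over the zero section. Blotti\`ere \cite[Th\'eor\`eme 4.5, Corollaire 4.7]{b} proved that every solution of this equation represents $\Pol$ at the topological level, and so settled Levin's conjecture. We reprove both statements in the same generality (Theorem \ref{main} and Corollary \ref{levin}).

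The problem is to pass from the derivative of a current to the residue of its cohomology class. The closest treatments of this step are the following.
\begin{itemize}
\item Blotti\`ere reduces it, through a chain of five assertions, to a model solution. He takes the Bochner--Martinelli form, extends its pull-back as a current, finds the derivative of that current, compares it with $f$ in local cohomology, and concludes by the Bochner--Martinelli formula.
\item For the degree zero part of the polylogarithm, Kings and Scarponi \cite[\S3.2]{ks} argue in the cone of the restriction map on currents. Their argument is brief because it takes as known that the integration current represents the fundamental class with supports. For the present theorem, that is the point to be proved.
\item For the polylogarithm of real tori \cite{n,bkl}, de Mello Bezerra \cite[\S3.3]{m} derives a general residue formula from a chain of four quasi-isomorphisms, passing through the complex of currents supported on a submanifold.
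\end{itemize}

We work with test forms instead. Let $\varphi$ be a cut-off function in the fibre direction times a form of integral $1$ on the base. Then $\dd\varphi$ is supported away from the zero section, and the proof is the line
\[
(2\pi i)^d\res[f(h)]\;=\;f(h)(\dd\varphi)\;=\;(\nabla f(h))(\varphi)\;=\;(2\pi i)^d\,h .
\]
The first equality is Stokes' formula, the second is the definition of the derivative of a current, and the third is Levin's equation. No model solution, singular integral, cone or complex of currents with supports occurs, and $f$ need not be smooth or locally integrable anywhere. The cut-off computation is classical: it is the one that relates the angular form to the Thom class in \cite[\S\S6, 12]{bt}. Our contribution is the observation that it can replace all of the above.

Section 2 proves the first equality. Section 3 recalls the logarithm, and Section 4 contains the definition of $\Pol$ and the proof of the theorem. We quote the results needed to state the theorem, namely de Rham's theorem for currents and the results of Wildeshaus and Kings on which the definition of $\Pol$ rests. For the corollary we quote Levin's equation, as \cite{b} does. No result of \cite{b} is assumed. An appendix, not needed for the proofs, recalls how Fourier series solve the equation.

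\subsection*{Notation and conventions}

Schemes are identified with their manifolds of complex points, with the complex orientation.

\medskip
\begin{tabular}{lp{11cm}}
$S$ & a smooth connected separated scheme of finite type over $\C$,\\
$\pi\colon A\to S$ & an abelian scheme of relative dimension $d\geq1$, with zero section $e$,\\
$U$, $\pi_U$ & the complement of $e(S)$ in $A$, and the restriction of $\pi$ to it,\\
$\hh$ & the variation of Hodge structure $(R^1\pi_*\Q)^\vee$,\\
$H$ & the complex local system underlying $\hh$,\\
$\For$ & the forgetful functor from complexes of mixed Hodge modules to complexes of sheaves; it commutes with the six operations \cite{s}.
\end{tabular}

\medskip
\noindent Local systems have finite rank and are placed in degree $0$. Since $\Q(d)=(2\pi i)^d\Q\subset\C$, we omit Tate twists on complex local systems. The twist survives as a factor $(2\pi i)^{-d}$ in the residue. An $\Ext$ group with values in a pro-object is the projective limit of the $\Ext$ groups.

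\section{Currents}

In this section $V$ is any complex local system on $A$.

\subsection{Currents with values in a local system}\label{derham}

Let $\aaa^p$ be the sheaf of $p$-currents on $A$, that is, of continuous linear functionals on compactly supported smooth forms of complementary degree. A smooth form $\alpha$ defines the current $\psi\mapsto\int\alpha\wedge\psi$, and the exterior derivative extends to currents by
\begin{equation}\label{sign}
(\dd T)(\psi)=(-1)^{p+1}\,T(\dd\psi).
\end{equation}
We write $\delta_S$ for the $2d$-current $\psi\mapsto\int_Se^*\psi$.

Put $\aaa^p(V)=\aaa^p\otimes_\C V$ and $\nabla=\dd\otimes1$. This is the complex of currents with values in the flat bundle attached to $V$. By de Rham's theorem \cite[p.~382]{gh}, both $\aaa^\bullet(V)$ and its subcomplex of smooth forms are fine resolutions of $V$. Thus a closed $V$-valued $p$-current $T$ on $U$ has a class $[T]\in H^p(U,V)$, and it is the sum of a closed smooth form and an exact current.

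\subsection{The residue morphism}\label{residue}

Let $s\in S$. As $\pi$ is a submersion, $e(s)$ has a holomorphic chart $W=B\times\Delta$ in which $\pi(b,z)=b$ and $e(b)=(b,0)$. Here $B$ is a ball around $s$ and $\Delta=\{z\in\C^d:|z|<2\}$. On $W$ the local system $V$ is constant, and we identify all its stalks with $V_{e(s)}$. Let $\Sigma_b$ be the oriented boundary of the disc $\{b\}\times\{|z|\leq1\}$.

The group $H^q(W,W\cap U;V)=H^q(\Delta,\Delta\setminus\{0\};V_{e(s)})$ vanishes for $q\neq2d$. For $q=2d$ it is identified with $V_{e(s)}$ by evaluating on this disc and dividing by $(2\pi i)^d$. These identifications make up the purity isomorphism $e^!V(d)=e^*V[-2d]$, and give $H^{2d}(A,U;V)=H^0(S,e^*V)$. The residue is the coboundary in the exact sequence of the pair $(A,U)$:
\begin{equation}\label{loc}
H^{2d-1}(A,V)\longrightarrow H^{2d-1}(U,V)\xrightarrow{\ \res\ }H^0(S,e^*V).
\end{equation}
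The value of a coboundary on a disc is the value of the cochain on the boundary sphere. So, for a closed smooth form $\alpha$ on $U$,
\begin{equation}\label{period}
\int_{\Sigma_b}\alpha=(2\pi i)^d\,\res[\alpha](s)\qquad\text{for all }b\in B.
\end{equation}
For $d=1$ the form $\dd z/z$ has residue $1$. The normalization is the same as in \cite{b}.

\subsection{The residue of a closed current}

\begin{nota}\label{test}
Choose $\theta\in C_c^\infty(\Delta)$ equal to $1$ near $\{|z|\leq1\}$, and a compactly supported form $\mu$ of top degree on $B$ with $\int_B\mu=1$. (If $S$ is a point, $\mu=1$.) Put $\varphi=\theta\mu$. This is a test form on $W$ with $\delta_S(\varphi)=1$, and $\dd\varphi=\dd\theta\wedge\mu$ is a test form on $W\cap U$.
\end{nota}

\begin{prop}\label{key}
Every closed $V$-valued $(2d-1)$-current $T$ on $U$ satisfies
\[
T(\dd\varphi)=(2\pi i)^d\,\res[T](s).
\]
\end{prop}

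\begin{proof}
Both sides vanish when $T$ is exact, the left one because $\dd\varphi$ is a closed test form on $W\cap U$. We may therefore take $T$ to be a closed smooth form $\alpha$. Its degree is odd, so $\alpha\wedge\dd\theta=-\dd(\theta\alpha)$. The region $\{b\}\times\{1\le|z|<2\}$ has oriented boundary $-\Sigma_b$, and the theorems of Fubini and Stokes give
\[
\int\alpha\wedge\dd\theta\wedge\mu
=\int_B\Big(-\int_{\{b\}\times\{1\le|z|<2\}}\dd(\theta\alpha)\Big)\mu
=\int_B\Big(\int_{\Sigma_b}\alpha\Big)\mu .
\]
Now use \eqref{period} and $\int_B\mu=1$.
\end{proof}

\section{The logarithm of an abelian scheme}

This section recalls standard material and fixes the coefficients of the theorem.

\subsection{Definition}

We follow \cite[\S1]{k}. Let
\[
0\to\pi^*\hh\to\Log^{(1)}\xrightarrow{\ \varepsilon\ }\Q(0)\to0
\]
be the extension of variations of mixed Hodge structure that is split along $e$ and whose class on each fibre is the identity in $H^1(A_s,\hh_s)=\End(\hh_s)$. The logarithm $\Log$ is the projective system of the $\Log^{(k)}=\Sym^k\Log^{(1)}$, with transition maps $v^k\mapsto\varepsilon(v)v^{k-1}$. We write $L_k$ for the complex local system underlying $\Log^{(k)}$.

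\subsection{The underlying flat bundles}\label{model}

Over a ball $B\subset S$, the fibrewise exponential identifies the smooth manifold $\pi^{-1}(B)$ with $B\times(\Lambda_\R/\Lambda)$, where $\Lambda=H_1(A_s,\Z)$. Let $(t_j)$ be a basis of $\Lambda$ and $(x_j)$ the dual coordinates. The forms $\sum_jt_j\,\dd x_j$ do not depend on the basis. They glue to a closed $\pi^*H$-valued $1$-form $\nu$ on $A$, and $e^*\nu=0$. Levin's currents take their values in the projective system $\G$ of the flat bundles
\[
\G_k=C^\infty_A\otimes\pi^*\big(\Sym H/\Sym^{>k}H\big),\qquad\nabla=\dd+\nu,
\]
where $\nu$ acts by multiplication.

\begin{lemma}[cf.\ {\cite[\S2]{l}, \cite[\S3.3]{b}}]
The horizontal sections of $(\G_k)_k$ form the system $(L_k)_k$.
\end{lemma}

\begin{proof}
The bundle $\G_1$ defines an extension of $\C$ by $\pi^*H$, split along $e$ by the section $1$. Its class is $[\nabla1]=[\nu]$, and the period of $\nu$ along $\gamma\in\Lambda$ is $\gamma$. The Leray spectral sequence and the section $e$ give $H^1(A,\pi^*H)=H^1(S,H)\oplus\End(H)$, so this extension is isomorphic to $L_1$. After correction by an element of $H^0(S,H)$, the isomorphism respects the splittings. Finally, the maps
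\[
\Sym^k\G_1\to\G_k,\qquad 1^{k-j}h_1\cdots h_j\mapsto\frac{(k-j)!}{k!}\,h_1\cdots h_j,
\]
are horizontal isomorphisms that commute with the transition maps.
\end{proof}

Along $e$, the same formula gives the splitting $e^*\Log=\prod_{j\geq0}\Sym^j\hh$. We denote by $u\colon\hh\to e^*\Log$ the inclusion of the factor $j=1$, and by $u_k\colon H\to e^*L_k$ the induced maps.

\subsection{Higher direct images}

\begin{thm}[Wildeshaus, Kings; {\cite[Prop.~1.1.3]{k}}, restated in {\cite[\S3.2]{kr}}]\label{vanish}
For $q<2d$, the transition maps $R^q\pi_*\Log^{(k+1)}\to R^q\pi_*\Log^{(k)}$ are zero. For $q=2d$ they are isomorphisms, and $R^{2d}\pi_*\Log^{(k)}=\Q(-d)$.
\end{thm}

\section{The polylogarithm of an abelian scheme}

\subsection{Definition}

As a consequence of Theorem \ref{vanish}, the residue for mixed Hodge modules is an isomorphism
\[
\Ext^{2d-1}_{MHM(U)}\big(\pi_U^*\hh,\Log_U(d)\big)\xrightarrow{\ \sim\ }\Hom_{MHM(S)}\Big(\hh,\prod_{j\geq1}\Sym^j\hh\Big);
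\]
see \cite[III]{w} and \cite[\S1]{k}.

\begin{defi}
The polylogarithm $\Pol$ is the class whose residue is $u$.
\end{defi}

Put $V_k=\pi^*H^\vee\otimes L_k$. We regard $\For(\Pol)$ as an element of
\[
E:=\varprojlim_k\Ext^{2d-1}_U(\pi_U^*H,L_k)=\varprojlim_kH^{2d-1}(U,V_k).
\]
Since $\For$ commutes with the six operations, the $k$-th component of $\For(\Pol)$ has residue $u_k\in H^0(S,e^*V_k)$.

\subsection{Rigidity}

The next lemma is the usual uniqueness argument for polylogarithms.

\begin{lemma}\label{rigid}
An element $(c_k)$ of $E$ with $\res c_k=0$ for all $k$ is zero.
\end{lemma}

\begin{proof}
We have $R^q\pi_*V_k=H^\vee\otimes R^q\pi_*L_k$. By Theorem \ref{vanish}, each transition map is zero on the $2d$ graded pieces of the Leray filtration of $H^{2d-1}(A,V_\bullet)$. Hence $H^{2d-1}(A,V_{k+2d})\to H^{2d-1}(A,V_k)$ is zero. By \eqref{loc}, the class $c_{k+2d}$ extends to $A$, so its image $c_k$ vanishes.
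\end{proof}

The same proof applies over $\Q$. As residues commute with extension of scalars, the rational analogue of $E$ embeds in $E$, and nothing is lost by using complex coefficients.

\subsection{Description at the topological level}

\subsubsection{The differential equation}

\begin{nota}
A $\C$-linear morphism of sheaves $f\colon\pi^*H\to\aaa^{2d-1}(\G):=\varprojlim_k\aaa^{2d-1}(L_k)$ is the same as a compatible family of $V_k$-valued currents $f_k$. If $f$ is defined over $U$ and $\nabla\circ f=0$, we put $M(f)=([f_k])_k\in E$. In the derived category, $M(f)$ is the morphism
\[
\pi_U^*H\xrightarrow{\ f\ }\aaa^\bullet(\G)_{|U}[2d-1]\xleftarrow{\ \sim\ }\For(\Log_U(d))_\C[2d-1].
\]
\end{nota}

\begin{thm}[Blotti\`ere]\label{main}
Let $f\colon\pi^*H\to\aaa^{2d-1}(\G)$ be a $\C$-linear morphism of sheaves on $A$ such that
\begin{equation}\tag{$P$}\label{P}
\nabla f(h)=(2\pi i)^d\,\delta_S\,h
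\end{equation}
for every local section $h$ of $\pi^*H$. Then $\nabla\circ f_{|U}=0$ and $M(f_{|U})=\For(\Pol)$.
\end{thm}

\begin{proof}
The first claim holds because $\delta_S$ vanishes on $U$. The current $\delta_S\,h$ depends only on the restriction of $h$ to the zero section, which in $e^*\G_k$ is the horizontal section $u_k(h)$. So \eqref{P} says that $\nabla f_k=(2\pi i)^d\delta_S\,u_k$. Let $s\in S$, and let $\varphi$ be as in Notation \ref{test}. Proposition \ref{key}, formula \eqref{sign} with $p=2d-1$, and $\delta_S(\varphi)=1$ give in turn
\[
(2\pi i)^d\,\res[f_{k|U}](s)=f_k(\dd\varphi)=(\nabla f_k)(\varphi)=(2\pi i)^d\,u_k(s).
\]
Thus $M(f_{|U})$ and $\For(\Pol)$ have the same residues. They are equal by Lemma \ref{rigid}.
\end{proof}

\begin{rema}
The proof also gives a necessary and sufficient condition, for closed $f$ defined only on $U$. Fix one point $s$ and one form $\varphi$. Since $S$ is connected, $M(f)=\For(\Pol)$ if and only if $f_k(\dd\varphi)=(2\pi i)^du_k(s)$ for all $k$.
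\end{rema}

\subsubsection{Levin's currents}

To a polarization $\omega$ of $A/S$, Levin attaches a morphism $\PP_\omega\colon\pi^*H\to\aaa^{2d-1}(\G)$, and he proves that it satisfies \eqref{P} \cite[Thm.~3.4.4]{l}. Taking $f=\PP_\omega$ in Theorem \ref{main} proves his conjecture.

\begin{coro}[Blotti\`ere]\label{levin}
For every polarization $\omega$ of $A/S$, one has $M((\PP_\omega)_{|U})=\For(\Pol)$.
\end{coro}

\section*{Appendix. Solving $(P)$ by Fourier series}

For the reader who wants a formula, we construct a solution of \eqref{P} from a polarization. The method is that of Levin \cite{l} and Nori \cite{n}; see also \cite[\S2.3]{bkl}. We use our own conventions and do not compare the result with $\PP_\omega$ term by term. By Theorem \ref{main}, the two have the same class.

Use the coordinates of \S\ref{model}, with $(t_j)$ positively oriented, and put $\vol=\dd x_1\wedge\dots\wedge\dd x_{2d}$. The polarization is an alternating form $\langle\,,\rangle$ on $\Lambda$ with values in $2\pi i\Z$. Let $\Lambda'\subset\Lambda_\R$ be the dual lattice. The characters of the torus are the functions $\chi_\lambda=\exp\langle\lambda,x\rangle$ for $\lambda\in\Lambda'$, and Fourier inversion reads
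\[
\delta_S=\sum_{\lambda\in\Lambda'}\chi_\lambda\vol .
\]

Fix $k$ and $\lambda\neq0$. The Hodge component $\xi=\lambda^{0,-1}=\sum_j\xi_j(b)t_j$ is both a vertical vector field and a section of $\G_k$. Write $\iota_\xi$ for the contraction and $\Lie_\xi$ for the Lie derivative. By positivity of the polarization, $\rho=\langle\lambda,\xi\rangle$ satisfies $|\rho|\geq c|\lambda|^2$ with $c>0$, locally uniformly on $B$.

Consider the $\G_k$-valued forms $\chi_\lambda\alpha$, where the coefficients of $\alpha$ do not depend on $x$. They are stable under $\nabla$ and $\iota_\xi$. The operator $D=\nabla\iota_\xi+\iota_\xi\nabla$ commutes with $\nabla$, and Cartan's formula gives
\[
D(\chi_\lambda\alpha)=\chi_\lambda\,(\rho+\Lie_\xi+\xi)\,\alpha .
\]
On such $\alpha$, the derivation $\Lie_\xi$ kills forms from $B$ and sends $\dd x_j$ to $\dd\xi_j$. It is therefore nilpotent, and it commutes with multiplication by $\rho$ and by $\xi$. Multiplication by $\xi$ is nilpotent too, so $D$ is invertible. As $\chi_\lambda\vol$ is $\nabla$-closed, the form
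\[
g_\lambda=\iota_\xi D^{-1}(\chi_\lambda\vol)=\chi_\lambda\sum_{a\geq1}(-\xi)^{a-1}\,\iota_\xi(\rho+\Lie_\xi)^{-a}\,\vol
\]
satisfies $\nabla g_\lambda=\chi_\lambda\vol$.

The coefficients of $\chi_\lambda^{-1}g_\lambda$ grow at most polynomially in $\lambda$, locally uniformly on $B$, whereas the Fourier coefficients of a test form decrease rapidly. Hence $g=\sum_{\lambda\neq0}g_\lambda$ converges as a current, and $\nabla g=\delta_S-\vol$. For a local section $h$ of $\pi^*H$ we have $\nabla(\iota_h\vol)=\nu\wedge\iota_h\vol=h\,\vol$. It follows that
\[
f(h)=(2\pi i)^d\,\big(h\,g+\iota_h\vol\big)
\]
satisfies \eqref{P}. The construction is independent of the basis $(t_j)$ and compatible with change of $k$, so it defines a morphism $\pi^*H\to\aaa^{2d-1}(\G)$ on all of $A$.

\end{document}
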